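\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\hQ}{\widehat{\mathsf{Q}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
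\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Tilting characters for $\SL_3$]{Tilting characters for $\SL_3$ and the billiards of Lusztig and Williamson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\SL_3$ over an algebraically closed field of characteristic $p\ge 3$. The problem of finding the characters of the indecomposable tilting $G$-modules, which contains that of finding the decomposition numbers of symmetric groups for three-row partitions, reduces to the modules attached to the minimal nilpotent orbit. Explicit formulas are known for highest weights of size about $p^2$. For weights up to about $p^3$, Lusztig and Williamson have predicted from computer calculations that the answer is governed by billiard trajectories in alcoves.

In this paper we express these characters, for all highest weights, in terms of the cohomology of line bundles on the flag variety whose weights are $p$ times smaller. We deduce a closed formula for every tilting character of height at most $p^3$, which establishes the billiard pattern in that range. This determines the three-row decomposition numbers of the symmetric group $\mathfrak{S}_d$ for all $d\le p^3-2$, and shows that they are bounded independently of $p$.
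\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tilting characters for \texorpdfstring{$\SL_3$}{SL3}}
\label{ss:intro-problem}

Let $G=\SL_3$ over an algebraically closed field $\bk$ of characteristic $p\ge3$. Identify its weight lattice $\bX$ with $\Z^2$ by means of the fundamental weights, so that $\rho=(1,1)$. The \emph{height} of $\lambda=(a,b)$ is $|\lambda|=a+b$. \emph{All our labels are shifted by $\rho$.} Thus we set $\bX^+=\{(a,b) : a,b\ge1\}$, and for $\lambda\in\bX^+$ we write $\sT(\lambda)$ for the indecomposable tilting module, and $\chi(\lambda)$ for the Weyl character, of highest weight $\lambda-\rho$. We extend $\chi$ to $\bX$ by the rule $\chi(w\lambda)=\mathrm{sgn}(w)\chi(\lambda)$ for $w$ in the Weyl group $W$.

For any reductive group, tilting characters are given by $p$-Kazhdan--Lusztig polynomials~\cite{amrw,rw}; see~\cite{ar} for a survey. These polynomials can be computed one at a time, but explicit formulas for them are scarce, and $\SL_3$ is the first group for which the answer is unknown. Donkin's tensor product formula~\cite{donkin} and translation functors reduce the question for $\SL_3$ to the weights
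\[
\tau_{2m}=(p-r,\ pm+r),\qquad \tau_{2m+1}=(r,\ p(m+1))\qquad(m\ge0,\ 0<r<p),
\]
which are the singular weights in a strip along one wall of the dominant chamber (see~\S\ref{ss:proof-cor}). J.~G.~Jensen~\cite{jgjensen} and Parker~\cite{parker} computed $\ch\sT(\tau_n)$ in a range of heights of order $p^2$.

Lusztig and Williamson~\cite{lw} found by computer that for heights up to about $p^3$ these characters seem to be produced by a discrete dynamical system, in which points travel along the walls of alcoves and then bounce inside alcoves like billiard balls. They stated this as a conjecture. Further calculations led L.~T.~Jensen~\cite{ltjensen} to correct the rules for the motion along the walls. Our aim is to determine the characters in this range, and to explain where the billiards come from.

\subsection{A formula for all weights}

Fix $r$ with $0<r<p$. For $n\ge1$ set
\[
E_n=\begin{cases}
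\chi(\tau_n)+\chi(\tau_{n-3}) & \text{if $n$ is odd,}\\
\chi(\tau_n)+\chi(\tau_{n-3})+\chi(p,\,pm-r) & \text{if $n=2m$.}
\end{cases}
\]
(The formulas for $\tau_n$ make sense for $n<0$, and $\chi(\tau_{-1})=\chi(\tau_{-2})=0$.) We also set
\[
\mu_1=(r,0),\qquad \mu_0=(p-r,r),\qquad \mu_{-1}=(0,p-r),\qquad \sQ_i=\sT(p\rho+\mu_i).
\]
The characters of the $\sQ_i$ are known. Writing $(-)^{(1)}$ for the Frobenius twist, one has
\begin{equation}\label{eqn:brauer}
\ch(\sQ_i)\cdot\chi(\kappa)^{(1)}=\sum_{\mu\in W\mu_i}\chi(p\kappa+\mu).
\end{equation}

For $\lambda\in\bX$, let $\sH(\lambda)$ be the complex of derived global sections of the line bundle of weight $\lambda-\rho$ on the flag variety. Every bounded complex $M$ of finite-dimensional $G$-modules is quasi-isomorphic to a unique minimal bounded complex of tilting modules, whose terms we denote by $\mt^i(M)$. For integers $x\ge y$, put $j=x-y$ and
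\[
\omega(x,y)=\sum_{k\ge0}(-1)^k\ch\mt^{1-j-k}\bigl(\sH(x,-y)\bigr).
\]
Finally, with $c_0=1$ and $c_j=2$ for $j>0$, let
\[
\Omega_N=\sum_{\substack{x+y=N\\ x\ge y>p}}c_{x-y}\,\omega(x,y).
\]

\begin{thm}\label{thm:all}
For all $n\ge1$ and $0<r<p$, we have
\[
\ch\sT(\tau_n)=E_n+\ch(\sQ_{-1})\,\Omega_{n-1}^{(1)}+\ch(\sQ_0)\,\Omega_n^{(1)}+\ch(\sQ_1)\,\Omega_{n+1}^{(1)}.
\]
\end{thm}

The weight $\tau_n$ has height about $pn/2$, whereas the line bundles on the right-hand side have weights of size at most $n$. The theorem therefore transports information from one $p$-adic scale to the next.

\subsection{A closed formula up to \texorpdfstring{$p^3$}{p3}}

For $k,b\ge1$ and $0<r<p$, put $h=\lfloor k/2\rfloor$ and $a=b-k$. Let $S_k(r,b)$ be the set of elements of $\bX^+$ of the form $\sigma-up\rho$, where $u\in\Z_{\ge0}$ and $\sigma$ is one of the following three weights:
\[
\begin{array}{llll}
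(ph,\,pa-r), & (ph-p+r,\,pa-p), & (ph-p-r,\,pa-p+r) & \text{($k$ even),}\\[2pt]
(ph-p,\,pa-r), & (ph-p+r,\,pa), & (ph+p-r,\,pa-p+r) & \text{($k$ odd).}
\end{array}
\]
This set is empty if $k\ge b$. Each of its elements lies on an \emph{edge}, i.e., on a one-dimensional facet for the $p$-dilated affine Weyl group $W_p$. The set $\mathcal{E}_k(b)$ of edges obtained in this way does not depend on $r$.

\begin{thm}\label{thm:closed}
Let $x\ge y>p$ with $x+y\le 2p^2+1$, and put $j=x-y$.
\begin{enumerate}
\item If $p\mid x$ or $j\ge p$, then $\omega(x,y)=0$.\label{it:zero}
\item If $j=0$ and $x=pb+r$ with $0<r<p$, then $\omega(x,y)=\chi(r,\,pb-r)$.\label{it:diag}
\item If $0<j<p$ and $y=pb$, then $\omega(x,y)=\sum_{\kappa\in S_j(j,b)}\chi(\kappa)$.\label{it:wall}
\item Suppose that $0<j<p$ and $p\nmid xy$. Put $k=j-\lfloor x/p\rfloor+\lfloor y/p\rfloor$. Then\label{it:regular}
\[
\omega(x,y)=\sum_{1\le b<y/p}\ \sum_{e\in\mathcal{E}_k(b)}\bigl(\chi(e^+)+\chi(e^-)\bigr),
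\]
where $e^+$ and $e^-$ are the points of the $W_p$-orbit of $(x,-y)$ that lie in the two alcoves adjacent to $e$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:all} and~\eqref{eqn:brauer}, this gives $\ch\sT(\tau_n)$ for all $n\le 2p^2$. For instance, when $p=5$ the nonzero $\Omega_N$ with $N\le23$ are
\begin{gather*}
\Omega_{12}=\chi(1,4),\quad \Omega_{14}=\chi(2,3),\quad \Omega_{16}=\chi(3,2),\quad \Omega_{18}=\chi(4,1),\\
\Omega_{21}=2\chi(4,1),\quad \Omega_{22}=\chi(1,9),\quad \Omega_{23}=2\chi(3,1)+2\chi(4,2).
\end{gather*}
The billiards are visible in~\eqref{it:regular}. When $x+y$ grows and $j$ is fixed, the weight $(x,-y)$ moves along a straight line, and $e^\pm$ is obtained by folding this line into an alcove. We discuss the relation with~\cite{lw,ltjensen} in~\S\ref{ss:billiards}.

\begin{cor}\label{cor:main}
Theorems~\ref{thm:all} and~\ref{thm:closed} determine explicitly
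\begin{enumerate}
\item the multiplicities of Weyl characters in $\ch\sT(\lambda)$, for all $\lambda\in\bX^+$ with $|\lambda|\le p^3$;
\item the composition multiplicities of the Specht modules of $\bk\mathfrak{S}_d$ labeled by partitions with at most three rows, for all $d\le p^3-2$.
\end{enumerate}
All these numbers are bounded by a constant independent of $p$.
\end{cor}

The original rules of~\cite{lw} imply exponential growth of decomposition numbers. The last assertion shows that no such growth takes place in this range.

Our results have the following limits. The conjecture of~\cite{lw} keeps track of a grading and is stated for a range of weights that goes beyond ours; we determine characters only, and in closed form only for $n\le2p^2$. For larger $n$, Theorem~\ref{thm:all} remains valid, but it is not a recursion on characters alone, since it requires the individual terms of minimal complexes.

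\subsection{Motivation}

The modules $\sT(\tau_n)$ have the closure of the minimal nilpotent orbit $\mathcal{O}$ as their support variety~\cite{hardesty}. The Lusztig--Vogan bijection attaches line bundles on $\mathcal{O}$ to the corresponding cell, and by a theorem of Achar, Hardesty and Riche~\cite{ahr} this labeling does not depend on $p$. On the other hand, Achar and Hardesty~\cite{ah} have shown that the cohomology of a tilting module is obtained by extending a bundle from an orbit to its closure with respect to a co-$t$-structure. So the dependence on $p$ should be concentrated at the origin, and should be read off from the cohomology of a line bundle on $\mathcal{O}$. As $\mathcal{O}$ is the punctured cone over the flag variety, this cohomology is a sum of complexes $\sH(\lambda)$, with $\lambda$ running along a line of direction $\rho$.

This is the reasoning that led to Theorem~\ref{thm:all}. The proof itself uses only classical representation theory. The line bundle on $\mathcal{O}$ is replaced by a periodic exact complex of $G_1B$-modules built from the three modules $\sQ_i$. After induction to $G$, this complex plays the role that Tate resolutions play in~\cite{efs}.

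\subsection{Contents of the paper}

Section~\ref{sec:notation} collects facts on minimal complexes and on line bundle cohomology. The periodic complex is constructed in Section~\ref{sec:periodic}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:proof-all}, and Theorem~\ref{thm:closed} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:closed}.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{Weights}

Let $T\subset B\subset G$ be the diagonal torus and the Borel subgroup corresponding to the negative roots, and let $G_1$ be the first Frobenius kernel. The natural module $V$ has weights
\[
\eps_1=(1,0),\qquad \eps_2=(-1,1),\qquad \eps_3=(0,-1).
\]
The simple roots are $\alpha_1=\eps_1-\eps_2$ and $\alpha_2=\eps_2-\eps_3$, and $\rho=\eps_1-\eps_3$. We have $s_1(a,b)=(-a,a+b)$, $s_2(a,b)=(a+b,-b)$ and $w_0(a,b)=(-b,-a)$. Because of the shift by $\rho$, linkage classes are orbits for the ordinary action of $W_p=W\ltimes p(\Z\alpha_1+\Z\alpha_2)$. The corresponding summands of $\Rep(G)$ will be called blocks.

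For $\lambda\in\bX^+$, let $\nabla(\lambda)$, $\Delta(\lambda)$ and $\sL(\lambda)$ be the induced, Weyl and simple modules of highest weight $\lambda-\rho$. By \emph{duality} we mean the linear dual followed by the twist by the diagram automorphism. It fixes each $\sL(\lambda)$ and each $\sT(\lambda)$, and exchanges $\nabla(\lambda)$ with $\Delta(\lambda)$. The character of a complex is its Euler characteristic.

\subsection{Minimal tilting complexes}
\label{ss:minimal}

The natural functor $\Kb\Tilt(G)\to\Db\Rep(G)$ is an equivalence. A complex of tilting modules is \emph{minimal} if no component of its differential between indecomposable summands is an isomorphism. Every bounded complex of tilting modules is the direct sum of a contractible complex and a minimal one, and the latter is determined up to isomorphism by the homotopy type; see~\cite{gruber}. This defines the complex $\mt^\bullet(M)$ for $M\in\Db\Rep(G)$.

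We write $M\ge m$ if $\mt^i(M)=0$ for $i<m$. This condition is stable under extensions. If $\mt^m(M)$ is the first nonzero term and $P$ is a nonzero direct summand of it, then the projection $M\to P[-m]$ is nonzero, by minimality. Dually, if $P$ is a nonzero summand of the last nonzero term $\mt^m(M)$, then $\Hom(P[-m],M)\ne0$.

\subsection{Cohomology of line bundles}
\label{ss:line-bundles}

We have $\sH(\lambda)=R\Ind_B^G(\lambda-\rho)$ and $\ch\sH(\lambda)=\chi(\lambda)$. The following facts can be found in~\cite[Chapters~II.4--II.7]{jantzen}. They are stated there for cohomology groups, but the proofs give the statements in the derived category.
\begin{enumerate}
\item[(H1)] For $\lambda\in\bX^+$ we have $\sH(\lambda)=\nabla(\lambda)$. For any $\lambda$, the dual of $\sH(\lambda)$ is $\sH(w_0\lambda)[3]$, so that $\mt^i(\sH(\lambda))\cong\mt^{3-i}(\sH(w_0\lambda))$.
\item[(H2)] If $\la\lambda,\alpha_i^\vee\ra=0$, then $\sH(\lambda)=0$. If $\la\lambda,\alpha_i^\vee\ra\in\{c,pc\}$ with $1\le c\le p$, then $\sH(s_i\lambda)\cong\sH(\lambda)[-1]$. (The relevant Weyl module for $\SL_2$ is simple.)
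\item[(H3)] If $\sL(\nu)$ is a composition factor of the cohomology of $\sH(\lambda)$, then $|\nu|\le\max_{w\in W}|w\lambda|$.
\item[(H4)] Let $\lambda$ and $\kappa$ lie in the closure of one alcove. The image of $\sH(\lambda)$ under the translation functor to the block of $\kappa$ has a filtration whose factors are the $\sH(\kappa')$, where $\kappa'$ runs over the orbit of $\kappa$ under the stabilizer of $\lambda$ in $W_p$. Lower weights occur as subobjects.
\end{enumerate}
In particular, let $\kappa$ lie on an edge, and let $\lambda<\lambda'$ be $W_p$-conjugate weights in the two adjacent alcoves. If $\Theta$ denotes translation from the block of $\kappa$ to that of $\lambda$, there is a distinguished triangle
\begin{equation}\label{eqn:wall}
\sH(\lambda)\to\Theta\sH(\kappa)\to\sH(\lambda')\xrightarrow{[1]}.
\end{equation}
Translation functors preserve tilting modules. Moreover, $\Theta\sT(\nu)\cong\sT(\nu')$, where $\nu'$ lies in the alcove just above the edge containing $\nu$; see~\cite[\S II.E.11]{jantzen}. Since $p\ge3$, all alcoves and all edges contain weights.

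\begin{lem}\phantomsection\label{lem:bounds}
\begin{enumerate}
\item Let $\lambda$ lie in an alcove $A$, and suppose that $\sH(\lambda)\ge m$. If $\kappa$ lies in the closure of an alcove reached from $A$ by crossing $w$ walls upwards, then $\sH(\kappa)\ge m-w$.\label{it:cross}
\item For $(a,b)\in\bX^+$, we have $\nabla(a,b)\ge-\lfloor\frac{a-1}{p}\rfloor-\lfloor\frac{b-1}{p}\rfloor-\lfloor\frac{a+b-1}{p}\rfloor$.\label{it:nabla}
\item If all composition factors $\sL(\nu)$ of a module $M$ satisfy $|\nu|\le h$, then $\mt^i(M)=0$ for $|i|>2h/p$.\label{it:module}
\end{enumerate}
\end{lem}

\begin{proof}
For $w=0$, part~\eqref{it:cross} holds because $\sH(\kappa)$ is a translate of $\sH(\lambda)$. The general case follows by induction from~\eqref{eqn:wall}. Part~\eqref{it:nabla} is the case $\lambda=\rho$. In~\eqref{it:module}, the bound $M\ge-2h/p$ follows from~\eqref{it:nabla} by induction on the heights of the composition factors, since $\sL(\nu)$ is an extension of $\nabla(\nu)$ by $(\nabla(\nu)/\sL(\nu))[-1]$. The other bound follows by duality.
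\end{proof}

\subsection{Tilting modules that are injective over \texorpdfstring{$G_1$}{G1}}
\label{ss:P}

Let $\cP$ be the category of direct sums of modules $\sT(a,b)$ with $a,b\ge p$. These are precisely the tilting modules that are injective (equivalently, projective) over $G_1$, by~\cite[\S II.E.8]{jantzen}. Hence $\cP$ is stable under tensoring with tilting modules.

For $\mu\in\{0,\dots,p-1\}^2$, set $\sQ(\mu)=\sT(p\rho+\mu)$. Donkin's tilting module conjecture holds for $\SL_3$ (see~\cite[\S II.E.9]{jantzen} for $p\ge5$, and~\cite{bnps} in general). Thus the $\sQ(\mu)$ restrict to the pairwise distinct indecomposable injective $G_1$-modules, and
\begin{equation}\label{eqn:donkin}
\sT(p\nu+\mu)\cong\sQ(\mu)\otimes\sT(\nu)^{(1)}\qquad\text{for $\nu\in\bX^+$.}
\end{equation}
The characters of these injective modules are classical. Let $s(\mu)=\sum_{\mu'\in W\mu}e^{\mu'}$. Then
\begin{equation}\label{eqn:chQ}
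\ch\sQ(\mu)=\chi(p\rho)\cdot\begin{cases}s(\mu)&\text{if $|\mu|\le p$,}\\ s(\mu)+s(\mu-(|\mu|-p)\rho)&\text{if $|\mu|>p$.}\end{cases}
\end{equation}
The first case applies to $\sQ_i=\sQ(\mu_i)$, and gives~\eqref{eqn:brauer}. The second is needed only in~\S\ref{ss:proof-cor}.

An indecomposable summand of $\mt^i(M)$ that is not in $\cP$ will be called a \emph{stable term} of $M$ in degree $i$. Minimal complexes remain minimal in the additive quotient $\Tilt(G)/\cP$. Therefore, if the cone of a morphism $M\to M'$ lies in $\Kb(\cP)$, then $M$ and $M'$ have the same stable terms.

\begin{lem}\label{lem:ext-P}
Let $M$ be a $G$-module whose weights have height at most $h$. For all $P\in\cP$ and $m>2h/p^2+4$, we have $\Ext^m_G(P,M)=\Ext^m_G(M,P)=0$.
\end{lem}

\begin{proof}
We may assume that $P=\sQ(\mu)\otimes\sT(\nu)^{(1)}$. Write $\Hom_{G_1}(\sQ(\mu),M)=(M')^{(1)}$. As $\sQ(\mu)$ is projective over $G_1$, we have $\Ext^m_G(P,M)\cong\Ext^m_G(\sT(\nu),M')$. The weights of $\sQ(\mu)^*$ have height at most $4p$, so the composition factors $\sL(\nu')$ of $M'$ satisfy $|\nu'|\le h/p+6$. The first vanishing now follows from Lemma~\ref{lem:bounds}\eqref{it:module}, and the second by duality.
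\end{proof}

\section{A periodic complex}
\label{sec:periodic}

\subsection{Baby Verma filtrations}
\label{ss:verma}

For $\kappa\in\bX$, let $\sZ(\kappa)$ be the baby Verma $G_1T$-module of highest weight $\kappa-\rho$, and let $\sZ'(\kappa)=\Ind_B^{G_1B}(\kappa-\rho)$. Both have character $\chi(p\rho)e^{\kappa-p\rho}$. They are the standard and costandard objects in the category of $G_1T$-modules; see~\cite[Chapter~II.9 and \S\S II.11.2--11.4]{jantzen}. In particular, the head of $\sZ(\kappa)$ is simple and isomorphic to the socle of $\sZ'(\kappa)$.

Let $M$ be a $G_1T$-module filtered by modules $\sZ'(\kappa)$. We call the $\kappa$ that occur the \emph{labels} of $M$; the multiplicity of $\kappa$ is the dimension of
\[
M_{[\kappa]}:=\Hom_{G_1T}(\sZ(\kappa),M).
\]
Fix any total order $\preceq$ on $\bX$ refining the dominance order. The largest $G_1T$-submodules of $M$ with all weights $\preceq\kappa-\rho$, for $\kappa\in\bX$, form a functorial filtration of $M$ with factors $M_{[\kappa]}\otimes\sZ'(\kappa)$. If $M$ is a $G_1B$-module, then this filtration is $B$-stable, because $B$ normalizes $G_1$ and can only lower weights. The description of the factors then holds over $G_1B$, by Frobenius reciprocity applied to the projection onto the highest weight space.

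An injective $G_1T$-module has both a $\sZ$-filtration and a $\sZ'$-filtration, with the same labels. For $\lambda\in\bX$ and $i\in\{-1,0,1\}$, the $G_1B$-module
\[
\hQ_i(\lambda)=\sQ_i\otimes p(\lambda-\rho)
\]
is indecomposable and injective over $G_1T$. By~\eqref{eqn:chQ} its labels are the elements of $p\lambda+W\mu_i$, each with multiplicity one. For two such modules $I$ and $I'$, the dimension of $\Hom_{G_1T}(I,I')$ is thus the number of their common labels.

\begin{lem}\label{lem:extend}
Let $\kappa$ be a common label of $I$ and $I'$, and assume that it is either the highest label of $I$ or the lowest label of $I'$. Then some $G_1T$-morphism $I\to I'$ induces a nonzero map $I_{[\kappa]}\to I'_{[\kappa]}$.
\end{lem}

\begin{proof}
Let $f\colon\sZ(\kappa)\to I$ and $f'\colon\sZ(\kappa)\to I'$ be nonzero; they are unique up to scalars. In the first case $f$ is injective. In the second case $\sZ'(\kappa)$ is a submodule of $I'$, so $\ker f'$ is the unique maximal submodule of $\sZ(\kappa)$. In both cases $\ker f\subset\ker f'$. Since $I'$ is injective, $f'$ factors through $f$.
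\end{proof}

\subsection{Construction of the complex}

Fix $n\ge1$. For $j\in\Z$, set
\[
I^j=\bigoplus_{i=-1}^{1}\ \bigoplus_{\substack{x+y=n+i\\ x-y=j}}\hQ_i(x,-y).
\]
If $j\equiv n \pmod 2$, this consists of a single module $\hQ_0(\lambda)$ with $|\lambda|=j$. In that case $I^{j+1}=\hQ_1(\lambda+\eps_1)\oplus\hQ_{-1}(\lambda-\eps_3)$ and $I^{j+2}=\hQ_0(\lambda+\rho)$.

\begin{prop}\label{prop:periodic}
There exist $G_1B$-morphisms $I^j\to I^{j+1}$ that make $I^\bullet$ an exact complex. The kernel $K^j$ of $I^j\to I^{j+1}$ is filtered by modules $\sZ'(\kappa)$. If $I^j=\hQ_0(\lambda)$, then the labels are
\begin{align*}
p\lambda+\{(r,-p),\ (-r,r-p),\ (-p,p-r)\}&\quad\text{for $K^j$,}\\
p\lambda+\{(r-p,p),\ (p-r,r),\ (p,-r)\}&\quad\text{for $K^{j+1}$.}
\end{align*}
\end{prop}

\begin{proof}
Put $J=\hQ_0(\lambda)$, $J_+=\hQ_1(\lambda+\eps_1)$, $J_-=\hQ_{-1}(\lambda-\eps_3)$ and $J'=\hQ_0(\lambda+\rho)$. We have
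\begin{equation}\label{eqn:orbits}
W\mu_0=\{r\eps_k+p\eps_l : k\ne l\},\qquad W\mu_1=\{r\eps_k\},\qquad W\mu_{-1}=\{r\eps_k-p\eps_k\},
\end{equation}
and the three weights $r\eps_k$ are distinct modulo $p\bX$. It follows that every label of $I^\bullet$ is congruent modulo $\Z p\rho$ to exactly one of the five weights $\kappa$ in the table below. The second column lists all the summands of $I^\bullet$ in which $\kappa$ occurs.
\[
\begin{array}{l|l|l}
\kappa-p\lambda & \text{occurs in} & \text{position}\\ \hline
r\eps_2+p\eps_1 & J,\ J_+,\ J_-,\ J' & \text{highest in $J$, lowest in $J'$}\\
r\eps_3+p\eps_1 & J,\ J_+ & \text{lowest in $J_+$}\\
r\eps_1+p\eps_2 & J,\ J_- & \text{lowest in $J_-$}\\
r\eps_1+p\eps_1 & J_+,\ J' & \text{highest in $J_+$}\\
r\eps_3-2p\eps_3 & J_-,\ J' & \text{highest in $J_-$}
\end{array}
\]

\textit{Step 1. Definition of the differential.} Each of the four pairs $(J,J_\pm)$ and $(J_\pm,J')$ has two common labels, and Lemma~\ref{lem:extend} applies to both. Since a vector space is not a union of two hyperplanes, there are $G_1T$-morphisms $f_\pm\colon J\to J_\pm$ and $g_\pm\colon J_\pm\to J'$ that induce nonzero maps for both common labels. The compositions $g_+f_+$ and $g_-f_-$ are nonzero, as one sees from the first label in the table. They lie in the one-dimensional space $\Hom_{G_1T}(J,J')$, so after rescaling $g_-$ their sum is zero. We define the remaining differentials by tensoring with multiples of $p\rho$. The modules $I^{j+1}$ and $I^{j+3}$ have no common label, so we obtain a complex.

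\textit{Step 2. The differential is $B$-equivariant.} By~\eqref{eqn:orbits}, the weights of the $G$-modules $\Hom_{G_1}(\sQ_0,\sQ_1)$ and $\Hom_{G_1}(\sQ_{-1},\sQ_0)$ are the $-p\eps_l$, and those of $\Hom_{G_1}(\sQ_0,\sQ_{-1})$ and $\Hom_{G_1}(\sQ_1,\sQ_0)$ are the $p\eps_l$. As elements of these modules, $f_+$ and $g_-$ have weight $-p\eps_1$, while $f_-$ and $g_+$ have weight $p\eps_3$. These are the lowest weights, so all four vectors are fixed by the unipotent radical of $B$.

\textit{Step 3. Exactness.} For $\kappa$ in the first row of the table, the complex $I^\bullet_{[\kappa]}$ has the form $\bk\hookrightarrow\bk^2\twoheadrightarrow\bk$. For the other rows it has the form $\bk\xrightarrow{\sim}\bk$. Thus the associated graded of $I^\bullet$ for the filtration of~\S\ref{ss:verma} is exact. As the filtration is finite in each degree, $I^\bullet$ is exact, and the associated graded of each $K^j$ is the kernel of the graded differential. The labels of $K^{j+1}$ are therefore the first three weights of the table, and those of $K^j$ are the remaining three labels of $J$.
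\end{proof}

\subsection{Induction to \texorpdfstring{$G$}{G}}

Write $\sR=R\Ind_{G_1B}^G$. By transitivity of induction and the tensor identity, we have
\[
\sR(\sZ'(\kappa))\cong\sH(\kappa),\qquad \sR(\hQ_i(\lambda))\cong\sQ_i\otimes\sH(\lambda)^{(1)}.
\]
Set $X^j=\sR(K^j)[-j]$. For $a\le b$, let $D^{a,b}$ be the image under $\sR$ of the complex $I^a\to\cdots\to I^b$, placed in degrees $a,\dots,b$. Proposition~\ref{prop:periodic} provides distinguished triangles
\begin{equation}\label{eqn:XD}
X^{b+1}\to X^a\to D^{a,b}\xrightarrow{[1]}.
\end{equation}

\begin{lem}\label{lem:D}
The object $D^{a,b}$ lies in $\Kb(\cP)$, and
\[
\mt^m(D^{a,b})\cong\bigoplus_{i=-1}^1\ \bigoplus_{\substack{x+y=n+i\\ a\le x-y\le b}}\sQ_i\otimes\mt^{m-x+y}\bigl(\sH(x,-y)\bigr)^{(1)}.
\]
\end{lem}

\begin{proof}
The first claim holds because each $\sR(I^j)$ lies in $\Kb(\cP)$. For a restricted simple $G$-module $L$, let $F_L$ be the functor $R\Hom_{G_1}(L,-)$ followed by untwisting. By~\eqref{eqn:donkin}, $F_L$ sends $\sT(p\nu+\mu)$ to $\sT(\nu)$ if $L$ is the $G_1$-socle of $\sQ(\mu)$, and to $0$ otherwise. It sends nilpotent endomorphisms to nilpotent endomorphisms, and hence minimal complexes over $\cP$ to minimal complexes. It is therefore enough to compute the objects $F_L(D^{a,b})$.

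The functor $F_L$ intertwines $\sR$ with $R\Ind_B^G$, by~\cite[\S\S I.6.11--6.12]{jantzen}. The $I^j$ are injective over $G_1$. Moreover, the differential of $\Hom_{G_1}(L,I^\bullet)$ is zero, because the $G_1$-socles of consecutive terms have no simple summand in common. So if $L$ is the socle of $\sQ_i$, then $F_L(D^{a,b})$ is the direct sum of the $\sH(x,-y)[y-x]$ with $x+y=n+i$ and $a\le x-y\le b$. For all other $L$ it is zero.
\end{proof}

\begin{lem}\label{lem:X}
We have $\ch X^0=E_n$ and $\sR(K^{n+1})\cong\nabla(p(n-1)+r,\,p)$.
\end{lem}

\begin{proof}
If $n=2m$, then $I^0=\hQ_0(m,-m)$, so $\ch\sR(I^0)=0$ and $\ch X^0=-\ch\sR(K^1)$. The images under $s_2$ of the labels of $K^1$ are $\tau_{n-3}$, $(p,pm-r)$ and $\tau_n$. If $n=2m+1$, then $I^{-1}=\hQ_0(m,-m-1)$. The second label of $K^0$ then has height $0$, and $s_1s_2$ sends the other two to $\tau_{n-3}$ and $\tau_n$. This proves the first claim.

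For the second, note that $I^n=\hQ_0(n,0)$. The labels of $K^{n+1}$ are
\[
\kappa_1=(p(n-1)+r,\,p),\qquad\kappa_2=(p(n+1)-r,\,r),\qquad\kappa_3=s_2\kappa_2.
\]
We have $\kappa_2-\kappa_1=(p-r)\alpha_1$ and $\kappa_3-\kappa_1=(p-r)\alpha_1-r\alpha_2$, so $\kappa_1$ is minimal among them. Hence $\sZ'(\kappa_1)$ is a $G_1B$-submodule of $K^{n+1}$. Let $K'$ be the quotient.

Let $P_2\supset B$ be the minimal parabolic subgroup attached to $\alpha_2$. The functors $R^i\Ind_{G_1B}^{G_1P_2}$ vanish for $i\ge2$. They all vanish on $I^n$, since $\la(n,0),\alpha_2^\vee\ra=0$. As $K'$ is a quotient of $I^n$, it follows that $R^1\Ind_{G_1B}^{G_1P_2}K'=0$. But $R\Ind_{G_1B}^{G_1P_2}K'$ has character zero, because $\kappa_3=s_2\kappa_2$. It therefore vanishes, and $\sR(K^{n+1})\cong\sH(\kappa_1)$.
\end{proof}

\section{The character formula}
\label{sec:proof-all}

\subsection{Overview}

By~\eqref{eqn:XD} and Lemma~\ref{lem:D}, all the $X^j$ have the same stable terms. We will show that there is just one, namely $\sT(\tau_n)$ in degree $2$. For $j\gg0$ the minimal complex of $X^j$ begins with this term, and for $j\ll0$ it ends with it. Splicing the two gives the minimal complex of Lemma~\ref{lem:D}, and the character of $\sT(\tau_n)$ is found by cutting that complex at the right place.

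\subsection{The stable term}

\begin{lem}\label{lem:stable}
Let $a\ge1$ be prime to $p$. Then $\nabla(a,p)$ has exactly one stable term, and it is in degree $-\lfloor a/p\rfloor$.
\end{lem}

\begin{proof}
Write $\nabla_a=\sH(a,p)$ for $a\ge0$.

\textit{Step 1. All stable terms are in degree $-\lfloor a/p\rfloor$.} We have $\nabla_a=R\Ind_{P_2}^G(S_a)$, where $S_a=\Ind_B^{P_2}((a,p)-\rho)$, and $S_{a+1}\cong S_a\otimes\eps_1$. Let $V'\subset V$ be the $P_2$-submodule with weights $\eps_2$ and $\eps_3$. Then $V/V'=\eps_1$, and $V^*$ is an extension of $V'\otimes\eps_1$ by $-\eps_1$. The module $N_a=R\Ind_{P_2}^G(V'\otimes S_a)$ lies in the block of $(a,p-1)$, and there are exact sequences
\begin{align*}
&0\to N_a\to V\otimes\nabla_a\to\nabla_{a+1}\to0 &&(a\ge1),\\
&0\to\nabla_{a-2}\to V^*\otimes\nabla_{a-1}\to N_a\to0 &&(a\ge2).
\end{align*}
Represent weights by triples of integers with a fixed sum. Two weights are then linked only if their triples agree modulo $p$ up to order. For the outer terms of the first sequence the residues are $\{a,1,0\}$ and $\{a+1,0,0\}$, and for the second they are $\{a-2,0,0\}$ and $\{a-1,0,-1\}$. So the first sequence splits unless $p\mid a$, and the second splits unless $p\mid a-1$.

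We now argue by induction on $a$. The module $\nabla_1=\mathrm{Sym}^{p-1}(V^*)$ is tilting. The property of having all stable terms in a given degree is preserved by tensoring with $V$ or $V^*$ and by taking direct summands. If $p\nmid a(a+1)$, it thus passes from $\nabla_a$ to $\nabla_{a+1}$. If $p\mid a$, it passes from $\nabla_{a-1}$ to $N_a$. In this case $\nabla_a\cong\sT(p\rho)\otimes\nabla(a/p,1)^{(1)}$ lies in $\Kb(\cP)$, so $\nabla_{a+1}$ has the same stable terms as $N_a[1]$. This completes the induction.

\textit{Step 2. There is only one stable term.} We use the positivity of quantum dimensions, as in~\cite{ap}. Let $\delta(M)$ be the value of $\ch M$ at $\mathrm{diag}(\zeta,1,\zeta^{-1})$, where $\zeta=e^{\pi\sqrt{-1}/p}$. The restriction of a tilting module to either of the two simple root subgroups $\SL_2$ is tilting~\cite{donkin}. At $\mathrm{diag}(\zeta,\zeta^{-1})$, the character of the indecomposable tilting $\SL_2$-module of highest weight $c-1$ is positive if $c<p$, and zero otherwise. Hence $\delta(\sT(\nu))>0$ if $\sT(\nu)\notin\cP$.

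With $z=\pi/2p$, Weyl's formula gives
\[
\delta(\nabla(c,d))=\frac{\sin(cz)\sin(dz)\sin((c+d)z)}{\sin^2(z)\sin(2z)}.
\]
In particular $\delta$ vanishes on $\sT(p\rho)$, and hence on $\cP$. If $(c,d)$ is linked to $(a,p)$, then one of $c$, $d$, $c+d$ is a multiple $pk$ of $p$, and the other two are congruent to $\pm a$. The numerator is then $0$ if $k$ is even, and $\pm\frac12\sin(\pi a/p)$ if $k$ is odd. So on the block of $\nabla_a$, the function $\delta$ takes values in $\Z\cdot\delta(\nabla_a)$, and $\delta(\nabla_a)\ne0$. By Step~1, $|\delta(\nabla_a)|$ is the sum of the values of $\delta$ on the stable terms. Each of these values is a positive multiple of $|\delta(\nabla_a)|$, so there is exactly one term.
\end{proof}

\begin{cor}\label{cor:stable}
For every $j$, the only stable term of $X^j$ is $\sT(\tau_n)$, in degree $2$.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:X} and~\ref{lem:stable}, $X^{n+1}$ has a single stable term, in degree $(n+1)-(n-1)=2$. The same then holds for all $X^j$. The highest Weyl character in $\ch X^0=E_n$ is $\chi(\tau_n)$, so $\sT(\tau_n)$ occurs in $\mt^\bullet(X^0)$. As it is not in $\cP$, it is the stable term.
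\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{lem:small-y}
Suppose that $x\ge|y|$ and $y\le p$, and put $j=x-y$. Then $\sH(x,-y)\ge2-j$. In particular, $\omega(x,y)=0$.
\end{lem}

\begin{proof}
If $y=0$, the object is zero. If $y<0$, then $j\ge2$, and Lemma~\ref{lem:bounds}\eqref{it:nabla} gives the lower bound $-(2j-3)/p$, which is greater than $1-j$.

If $1\le y\le p$, then $\sH(x,-y)\cong\sH(j,y)[-1]$ by (H2). The object $\sH(j,y)$ is zero for $j=0$, and is the tilting module $\mathrm{Sym}^{y-1}(V^*)$ for $j=1$. For $j\ge2$, Lemma~\ref{lem:bounds}\eqref{it:nabla} gives $\sH(j,y)\ge-1-2\lfloor(j-1)/p\rfloor\ge1-j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
\label{ss:proof-all}

Let $N$ be a large integer, and put $X^+=X^{N+1}$, $X^-=X^{-N}$ and $D=D^{-N,N}$.

The labels of $K^j$ are at bounded distance from $\frac12pj\rho$ as $j$ varies. By (H3), the cohomology modules of $\sR(K^{N+1})$ and $\sR(K^{-N})$, which sit in degrees $0,\dots,3$, have weights of height at most $pN+O(1)$. By Lemma~\ref{lem:ext-P}, their $\Ext$-groups with objects of $\cP$ vanish in degrees above $2N/p+O(1)$. Since $p\ge3$, we can choose $N$ so large that for all $P\in\cP$ we have
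\begin{equation}\label{eqn:orth}
\Hom(X^+,P[-m])=0\ \text{ for $m\le2$},\qquad \Hom(P[-m],X^-)=0\ \text{ for $m\ge2$.}
\end{equation}

By Corollary~\ref{cor:stable}, the first nonzero term of $\mt^\bullet(X^+)$ is in degree at most $2$. By~\eqref{eqn:orth} and~\S\ref{ss:minimal}, it has no summand in $\cP$. It is therefore $\sT(\tau_n)$, in degree $2$. In the same way, the last nonzero term of $\mt^\bullet(X^-)$ is $\sT(\tau_n)$, in degree $2$.

The morphism $X^+\to X^-$ of~\eqref{eqn:XD} is thus represented by a single endomorphism of $\sT(\tau_n)$. This endomorphism is invertible, since the cone $D$ has no stable term. Cancelling it, we see that $D$ is represented by the complex
\[
\cdots\to\mt^0(X^-)\to\mt^1(X^-)\to\mt^3(X^+)\to\mt^4(X^+)\to\cdots,
\]
with $\mt^3(X^+)$ in degree $2$. The middle map factors through $\sT(\tau_n)\notin\cP$, so this complex is minimal. Consequently
\[
\ch X^+=\ch\sT(\tau_n)-\sum_{m\ge2}(-1)^m\ch\mt^m(D).
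\]
On the other hand, $\ch X^+=E_n-\ch D^{0,N}$ by~\eqref{eqn:XD} and Lemma~\ref{lem:X}. Lemma~\ref{lem:D} shows that $\mt^m(D)\cong\mt^m(D^{-N,-1})\oplus\mt^m(D^{0,N})$. We conclude that
\[
\ch\sT(\tau_n)=E_n-\sum_{m\le1}(-1)^m\ch\mt^m(D^{0,N})+\sum_{m\ge2}(-1)^m\ch\mt^m(D^{-N,-1}).
\]

We expand the two sums using Lemma~\ref{lem:D}. In the first, taken with its minus sign, a pair $(x,y)$ with $x+y=n+i$ and $x\ge y$ contributes $\ch(\sQ_i)\,\omega(x,y)^{(1)}$. In the second, the pairs satisfy $x<y$, and (H1) gives
\[
\mt^{m-x+y}(\sH(x,-y))\cong\mt^{(3-m)-y+x}(\sH(y,-x)).
\]
Such a pair therefore contributes $\ch(\sQ_i)\,\omega(y,x)^{(1)}$. So each $\omega(x,y)$ with $x>y$ is counted twice, and each $\omega(x,x)$ once. The terms with $y\le p$ vanish by Lemma~\ref{lem:small-y}. This proves the theorem.\qed

\begin{cor}\label{cor:first}
If $1\le n\le2p$, then $\ch\sT(\tau_n)=E_n$ and $X^0\cong\sT(\tau_n)[-2]$.
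\end{cor}

\begin{proof}
All pairs with $x\ge y$ and $x+y\le n+1$ satisfy $y\le p$, whence the first claim. By Lemmas~\ref{lem:D} and~\ref{lem:small-y} and by (H1), the minimal complex of $D^{0,N}$ lies in degrees $\ge2$, and that of $D^{-N,-1}$ in degrees $\le1$. From~\eqref{eqn:XD} and~\eqref{eqn:orth} we deduce that, for $P\in\cP$, we have $\Hom(X^0,P[-m])=0$ if $m\le1$, and $\Hom(P[-m],X^0)=0$ if $m\ge3$. By~\S\ref{ss:minimal} and Corollary~\ref{cor:stable}, $X^0[2]$ is then a tilting module. Its character is $E_n$, so it is $\sT(\tau_n)$.
\end{proof}

\section{The closed formula}
\label{sec:closed}

\subsection{Parity}

For $\nu=(a,b)\in\bX^+$, put $d(\nu)=\lfloor a/p\rfloor+\lfloor b/p\rfloor+\lfloor(a+b)/p\rfloor$. Thus $d(\tau_n)=n+1$. Call an object $M$ \emph{even}, resp.~\emph{odd}, if $i+d(\nu)$ is even, resp.~odd, whenever $\sT(\nu)$ is a summand of $\mt^i(M)$.

A complex of tilting modules in which adjacent terms have no common summand is minimal. So if $M'\to M\to M''\xrightarrow{[1]}$ is a distinguished triangle in which $M'$ and $M''$ have the same parity, then $M$ also has that parity, and
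\begin{equation}\label{eqn:additive}
\mt^i(M)\cong\mt^i(M')\oplus\mt^i(M'').
\end{equation}
Duality preserves parity. A functor $\Theta$ as in~\eqref{eqn:wall} sends $\sT(\nu)$ to $\sT(\nu')$ with $d(\nu')=d(\nu)$. It therefore preserves parity, and commutes with $\mt^i$ on even or odd objects.

\subsection{Syzygies of induced modules}

For $k\ge0$, set
\[
\sigma_k(M)=\sum_{i\ge k}(-1)^{i-k}\ch\mt^{-i}(M).
\]

\begin{lem}\label{lem:horizontal}
Let $1\le m\le p$. The module $M=\nabla(p,\,pm-r)$ is even, and $\sigma_k(M)=0$ for $k\ge m$. For $0\le k<m$, put $t=\lfloor k/2\rfloor$ and $c=m-k$. Then $\sigma_k(M)$ is equal to
\begin{align*}
&\chi(pt+p,\,pc-r)+\chi(pt+r,\,pc-p)+\chi(pt-r,\,pc-p+r)&&\text{if $k$ is even,}\\
&\chi(pt,\,pc-r)+\chi(pt+r,\,pc)+\chi(pt+2p-r,\,pc-p+r)&&\text{if $k$ is odd.}
\end{align*}
\end{lem}

\begin{proof}
After applying the diagram automorphism and replacing $r$ by $p-r$, we may consider $M'=\nabla(p(m-1)+r,\,p)$ instead. We use the complex $I^\bullet$ with $n=m$, and put
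\[
Y_k=\sR(K^{m-k})[1],\qquad P_k=\sR(I^{m-k-1})[1].
\]
There are distinguished triangles $Y_{k+1}\to P_k\to Y_k\xrightarrow{[1]}$. By (H2) we have $\sR(I^m)=\sR(I^0)=0$. Hence $Y_0\cong M'$ by Lemma~\ref{lem:X}, and $Y_{m-1}\cong X^0[2]\cong\sT(\tau_m)$ by Corollary~\ref{cor:first}.

Let $0\le k\le m-2$. Every summand $\hQ_i(x,-y)$ of $I^{m-k-1}$ satisfies $0\le y<x\le p$. It contributes $0$ to $P_k$ if $y=0$. Otherwise it contributes $\sQ_i\otimes\nabla(\nu)^{(1)}$ with $\nu=(x-y,y)$, and this is $\sT(p\nu+\mu_i)$ because $|\nu|\le p$. The integer $d(p\nu+\mu_i)$ is odd exactly when $i=0$, that is, when $k$ is odd. So $M'$ is represented by a complex
\[
\sT(\tau_m)\to P_{m-2}\to\cdots\to P_0
\]
in degrees $1-m,\dots,0$, which is minimal and even.

For $k<m$ we obtain $\sigma_k(M')=\ch Y_k=\sum_\kappa\chi(s_2\kappa)$, where $\kappa$ runs over the labels of $K^{m-k}$. These are given by the first line in Proposition~\ref{prop:periodic}, with $\lambda=(c+t,-t)$, if $k$ is even, and by the second line, with $\lambda=(c+t,-t-1)$, if $k$ is odd. The weights $s_2\kappa$ are therefore
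\begin{align*}
&(pc-p+r,\,pt+p),\quad(pc-p,\,pt+p-r),\quad(pc-r,\,pt-p+r)&&\text{if $k$ is even,}\\
&(pc-p+r,\,pt),\quad(pc,\,pt+p-r),\quad(pc-r,\,pt+p+r)&&\text{if $k$ is odd.}
\end{align*}
Exchanging the coordinates and replacing $r$ by $p-r$ gives the result.
\end{proof}

\begin{prop}\label{prop:syzygy}
For $0\le n\le2p$, the module $\nabla(\tau_n)$ has the parity of $n+1$, and $\mt^0(\nabla(\tau_n))=\sT(\tau_n)$. For $1\le b\le p$ and $k\ge1$, we have
\[
\sigma_k(\nabla(r,pb))=\sum_{\kappa\in S_k(r,b)}\chi(\kappa).
\]
In particular, $\nabla(r,pb)\ge1-b$.
\end{prop}

\begin{proof}
We have $\nabla(\tau_0)=\sT(\tau_0)$, since $|\tau_0|=p$. For $n<0$, let us interpret $\nabla(\tau_n)$ as $0$. For $n\ge1$, Corollary~\ref{cor:first} shows that the kernel of the surjection $\sT(\tau_n)\to\nabla(\tau_n)$ has a good filtration whose factors are $\nabla(\tau_{n-3})$ and, if $n=2m$, also $\nabla(p,pm-r)$. By induction and Lemma~\ref{lem:horizontal}, these have the parity of $n$. The first two claims follow from~\eqref{eqn:additive}. We also obtain, for $k\ge1$,
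\[
\sigma_k(\nabla(\tau_n))=\sigma_{k-1}(\nabla(\tau_{n-3}))+\begin{cases}\sigma_{k-1}(\nabla(p,pm-r))&\text{if $n=2m>0$,}\\0&\text{otherwise.}\end{cases}
\]
Iterating this relation, starting from $\tau_{2b-1}=(r,pb)$, we find
\[
\sigma_k(\nabla(r,pb))=\ch\nabla(\tau_{2b-1-3k})+\sum_u\sigma_{k-2u-2}\bigl(\nabla(p,\,p(b-2-3u)-r)\bigr),
\]
where $u\ge0$ satisfies $2u+2\le k$ and $b-2-3u\ge1$.

Put $h=\lfloor k/2\rfloor$ and $a=b-k$. The term indexed by $u$ is zero if $u\ge a$. Otherwise it is given by Lemma~\ref{lem:horizontal} with $t=h-1-u\ge0$ and $c=a-u\ge1$, and its three weights are the three weights $\sigma-up\rho$ in the definition of $S_k(r,b)$. It remains to examine the boundary of the dominant chamber. Weights with a zero coordinate contribute nothing, and no weight $\sigma-up\rho$ with $u\ge a$ lies in $\bX^+$.

Suppose that $k$ is even. Then no weight $\sigma-up\rho$ with $u\ge h$ lies in $\bX^+$. The only weight in the sum that can have a negative coordinate is the third one for $t=0$. It contributes $-\chi(r,p(a-h))$ if $a\ge h$, and this cancels $\ch\nabla(\tau_{2b-1-3k})$. If $a<h$, both terms are absent.

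Suppose that $k$ is odd. Then no weight in the sum has a negative coordinate. The only possible element of $S_k(r,b)$ with $u\ge h$ is $(p-r,\,p(a-h-1)+r)=\tau_{2b-1-3k}$. It lies in $\bX^+$ exactly when $2b-1-3k\ge0$.

This proves the formula. The last assertion follows, since $\ch\mt^{-k}=\sigma_k+\sigma_{k+1}$ and $S_k(r,b)=\varnothing$ for $k\ge b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}

For $1\le b\le p$ and $0<r<p$, properties (H1) and (H2) give
\begin{equation}\label{eqn:walls}
\begin{gathered}
\sH(pb,-pb)=0,\qquad \sH(pb+r,-pb)\cong\nabla(r,pb)[-1],\\
\sH(pb,\,r-pb)\cong\sH(-pb,r)[1]\cong\sH(r-pb,-r)[2]\cong\Delta(r,\,pb-r)[-1].
\end{gathered}
\end{equation}
Note that $(r,pb-r)$ is the weight $\tau_{2b-2}$ for the parameter $p-r$. By Proposition~\ref{prop:syzygy}, $\nabla(r,pb)$ is even and $\Delta(r,pb-r)$ is odd. Note also that our hypotheses imply $y\le p^2$, with equality only if $j\le1$.

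\textit{Step 1. The case where $j<p$ and $p\mid xy$.} The multiple of $p$ among $x$ and $y$ is at most $p^2$, so~\eqref{eqn:walls} applies. If $j=0$, the object $\sH(x,-y)$ is zero. If $j>0$ and $p\mid x$, then $\sH(x,-y)\ge1$, because Weyl modules are $\ge0$. In both cases $\omega(x,y)=0$. If $j>0$ and $y=pb$, then $\omega(x,y)=\sigma_j(\nabla(j,pb))$, and Proposition~\ref{prop:syzygy} gives~\eqref{it:wall}.

\textit{Step 2. Proof of~\eqref{it:diag}.} Here $x=pb+r$ with $1\le b<p$. Put $v=(pb,-pb)$ and $\kappa=(r,pb-r)$. By (H4), a translate of $\sH(v)=0$ is filtered by the objects $\sH(v-r\eps_k)$, for $k=1,2,3$ in this order. The middle one is $\sH(x,-x)$. The last one is $\Delta(\kappa)[-1]$ by~\eqref{eqn:walls}, and the first is $\nabla(\kappa)[-2]$ by (H1). Hence
\[
\sH(x,-x)\cong\mathrm{cone}\bigl(f\colon\nabla(\kappa)\to\Delta(\kappa)\bigr)[-2]
\]
for some morphism $f$. The minimal complexes of $\nabla(\kappa)$ and $\Delta(\kappa)$ overlap only in degree $0$, where both are equal to $\sT(\kappa)$. So $f$ is represented by one endomorphism $f^0$ of $\sT(\kappa)$.

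We claim that $f^0$ is not invertible. If $b\ge2$, then $\sT(\kappa)\ne\nabla(\kappa)$, and $f^0$ kills the nonzero kernel of $\sT(\kappa)\to\nabla(\kappa)$. If $b=1$ and $f^0$ were invertible, we would have $\sH(x,-x)=0$. But $(x,-x)=(2p,-2p)+c\eps_2$ with $c=p-r$. Applying the argument above to the three weights $(2p,-2p)+c\eps_k$, we would obtain $\Delta(c,2p)\cong\nabla(c,2p)$. This is impossible, since $\ch\sT(c,2p)$ is a sum of two Weyl characters by Corollary~\ref{cor:first}.

The mapping cone is therefore minimal. Its terms in degrees $\le1$ are all the terms of $\mt^\bullet(\nabla(\kappa)[-1])$, so $\omega(x,x)=\chi(\kappa)$.

\textit{Step 3. Proof of~\eqref{it:regular}.} Fix a regular $W_p$-orbit. Let $U_b$, resp.~$U'_b$, be the object $\sH(x,-y)$ for the point $(x,-y)$ of this orbit that lies in the alcove
\[
pb<y<x<p(b+1),\qquad\text{resp.}\qquad y<pb<x<y+p.
\]
The alcove of $U'_b$ lies just above those of $U_{b-1}$ and $U_b$, from which it is separated by the walls $x=pb$ and $y=pb$ respectively. For $1\le b\le p$, \eqref{eqn:wall} and~\eqref{eqn:walls} give distinguished triangles
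\begin{gather*}
\Theta\Delta(r,pb-r)[-1]\to U'_b\to U_{b-1}[1]\xrightarrow{[1]},\\
U'_b[-1]\to U_b\to\Theta\nabla(r,pb)[-1]\xrightarrow{[1]},
\end{gather*}
where $r$ is arbitrary and $\Theta$ denotes the appropriate translation functor. By (H2), $U_0$ is a tilting module from the lowest alcove placed in degree $1$, so it is odd. By induction, $U'_b$ is even, $U_b$ is odd, and~\eqref{eqn:additive} applies to both triangles. Since Weyl modules are $\ge0$, we deduce for $1\le q<p$ that
\begin{equation}\label{eqn:U}
\mt^i(U_q)\cong\mt^{i-1}(U'_{q+1})\cong\bigoplus_{b=1}^q\Theta\,\mt^{i-1}(\nabla(r,pb))\qquad\text{for $i\le0$.}
\end{equation}

Now let $(x,y)$ and $k$ be as in~\eqref{it:regular}, and put $q=\lfloor y/p\rfloor<p$. Either $\sH(x,-y)=U_q$ and $k=j$, or $\sH(x,-y)=U'_{q+1}$ and $k=j-1\ge1$. In both cases~\eqref{eqn:U} gives
\[
\omega(x,y)=\sum_{b=1}^q\Theta\,\sigma_k(\nabla(r,pb)).
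\]
If $\kappa$ lies on the edge $e$, then $\Theta\chi(\kappa)=\chi(e^+)+\chi(e^-)$. We conclude by Proposition~\ref{prop:syzygy}.

\textit{Step 4. The case where $j\ge p$.} Again put $q=\lfloor y/p\rfloor$, so that $1\le q<p$. By~\eqref{eqn:U} and Proposition~\ref{prop:syzygy}, we have $U_q\ge2-q\ge3-p$. Starting from the alcove of $U_q$ and increasing $x$, we reach an alcove whose closure contains $(x,-y)$ after crossing upwards at most
\[
w(j)=\lceil(j-1)/p\rceil+\lfloor(j-1)/p\rfloor
\]
walls. (The first term bounds the number of walls on which $p\mid x$, and the second the number on which $p\mid j$.) We have $w(p)=1$ and $w(j+1)\le w(j)+1$, so $w(j)\le j-p+1$. Lemma~\ref{lem:bounds}\eqref{it:cross} now gives $\sH(x,-y)\ge2-j$, whence $\omega(x,y)=0$. With Step~1, this proves~\eqref{it:zero}.\qed

\subsection{Proof of Corollary~\ref{cor:main}}
\label{ss:proof-cor}

Let $\lambda=(a,b)\in\bX^+$ with $|\lambda|\le p^3$. If $|\lambda|\le p$, then $\sT(\lambda)=\nabla(\lambda)$. If $a,b\ge p$, then~\eqref{eqn:donkin} and~\eqref{eqn:chQ} reduce the problem to a weight of height at most $|\lambda|/p$. Otherwise we may assume, by symmetry, that $a<p$. If $\lambda$ is singular, it is one of the $\tau_n$. If it is regular, its alcove lies just above an edge containing some $\tau_n$, and $\sT(\lambda)=\Theta\sT(\tau_n)$. In both cases $n+1=d(\lambda)\le2p^2$, so Theorems~\ref{thm:all} and~\ref{thm:closed} apply.

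For the bound, observe that for fixed $k$ the sets $\mathcal{E}_k(b)$ are pairwise disjoint. Since an alcove has three edges, the coefficient of $\chi(\kappa)$ in any $\omega(x,y)$ of Theorem~\ref{thm:closed} is at most $3$. It can be nonzero only if $0\le j<p$ and $\kappa$ is linked to $(x,-y)$. Then $j\equiv\la\kappa,\alpha^\vee\ra\pmod p$ for one of the six roots $\alpha$. So the coefficients of $\Omega_N$ are at most $36$ for $N\le2p^2+1$, and by~\eqref{eqn:brauer} those of $\ch\sT(\tau_n)$ are bounded independently of $p$. The functor $\Theta$ does not change the largest multiplicity. Each use of~\eqref{eqn:donkin} multiplies it by at most an absolute constant, by~\eqref{eqn:chQ}, and at most two uses are needed.

Finally, let $\pi$ and $\pi'$ be partitions of $d$ with at most three rows, with $\pi$ being $p$-regular. The multiplicity of the simple module $D^\pi$ in the Specht module $S^{\pi'}$ is the coefficient of $\chi(\pi'+\rho)$ in $\ch\sT(\pi+\rho)$; see~\cite{donkin,erdmann}. No other simple modules occur in $S^{\pi'}$. Since $|\pi+\rho|\le d+2$, the statement on symmetric groups follows.\qed

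\subsection{Complement: the dynamical description}
\label{ss:billiards}

Following~\cite{lw}, regard a term $\chi(\kappa)$ of $\omega(x,y)$ as a point located at $\kappa$ at time $N=x+y$ and carrying the monomial $v^j$. Theorem~\ref{thm:closed} then describes the following motion, in the three directions $(0,1)$, $(1,-1)$ and $(-1,0)$.

By~\eqref{it:diag}, a point leaves the vertex $(0,pa)$ at time $2pa$, and takes $p-1$ steps in the direction $(1,-1)$, each of duration $2$. By the case $j=1$ of~\eqref{it:wall}, it then rests for $3$ units of time and acquires a factor $v$.

Its descendants on the walls form the sets $S_j(j,a+j)$, at intervals of $2p+1$ units of time. Each element of such a set is $j$ steps short of a vertex, and each element of the next set is $p-1-j$ steps beyond one of these vertices. Comparing the two lines in the definition of $S_k$, one finds the following rule at vertices in the interior of the dominant chamber.
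\begin{enumerate}
\item If one point arrives, then two points leave, in the other two directions.
\item If two points arrive, then one point leaves, in the third direction.
\item If three points arrive, then one point leaves in each direction.
\end{enumerate}
Lastly, by part~\eqref{it:regular} of the theorem, each of these points launches a ball into each of the two adjacent alcoves. The ball bounces there periodically, and its exponent alternates between $k$ and $k+1$.

The steps, the rests, the leaps with rule~(1) and the bouncing are the ingredients of the system proposed in~\cite{lw}, up to the diagram automorphism. In that paper, points that meet at a vertex branch independently, which is what produces exponential growth. The need to merge such points was discovered experimentally in~\cite{ltjensen}. We have not carried out a formal case-by-case comparison with the algorithm given there, and none of our results depends on one.

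\end{document}
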